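\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\SF}{\operatorname{SpFlow}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
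\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral flow and the adiabatic limit]{Spectral flow through the
essential spectrum and the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(s)=A_-+B(s)$, $s\in[0,1]$, be a $C^3$-path of relatively compact
perturbations of an arbitrary self-adjoint operator, and let $U_\e$ be the
propagator of $i\e u'=A(s)u$. We describe the transport of energy as
$\e\downarrow0$ without assuming a gap, a spectral type, or the existence of any
smooth spectral projection.

In any open set of energies, the energy is an adiabatic invariant in operator norm
if and only if every continuous curve of eigenvalues in that set is constant. If the
path is analytic, or its eigenvalues are simple, then
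$U_\e^*f(A(1))U_\e-f(A(0))$ is asymptotic in norm to an explicit sum over countably
many regular eigenvalue branches, isolated or embedded. For relatively trace class
paths these branches define an integer-valued spectral flow through almost every
energy. This spectral flow and Krein's spectral shift function arise as the two
iterated limits of one trace.

As an application, a slow local perturbation of a one-dimensional Schr\"odinger
operator conserves energy in the interior of the essential spectrum, and a monotone
one expels the bound states located there to infinity.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

We first state the problem and the results, and then relate them to earlier work.

Let $A(s)=A_-+B(s)$ be a path of self-adjoint operators joining $A_-$ to $A_+$.
Suppose that the perturbation is relatively trace class and that $A_\pm$ are
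boundedly invertible. Gesztesy, Latushkin, Makarov, Sukochev, and Tomilov
\cite{GLMST} proved that
\begin{equation}\label{1.1}
\operatorname{index}\big((d/ds)+A\big)=\SF(\{A(s)\})=\xi(0;A_+,A_-),
\end{equation}
where $\xi$ is Krein's spectral shift function. When $0$ lies in the essential
spectrum, the outer members of \eqref{1.1} survive, with the Witten index in place
of the Fredholm index \cite{CGPST}. The middle member, a count of the eigenvalues
that travel across $0$, has no evident meaning. Eigenvalues may be dense, they may
be present only on a Cantor set of parameters, and they need not continue in $s$.
One would like to know what, if anything, flows through the essential spectrum.

We put this question to the Schr\"odinger equation
\begin{equation}\label{1.2}
i\e\,\partial_sU_\e(s)=A(s)U_\e(s),\quad U_\e(0)=I,\quad s\in[0,1],
\end{equation}
in the adiabatic limit $\e\downarrow0$. The change of the energy distribution of all
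states at once is recorded by
\begin{equation}\label{1.3}
K_\e(s)=U_\e(s)^*f(A(s))U_\e(s)-f(A_-).
\end{equation}

Our first result (Theorem \ref{t2.3}) holds for every relatively compact
$C^3$-path and every open set $\Delta\subseteq\bbR$. It says that
$\sup_s\|K_\e(s)\|\to0$ for all $f\in C_0(\Delta)$ if and only if every continuous
curve of eigenvalues in $\Delta$ is constant. Thus the classical adiabatic theorem
has a converse. Eigenvalues as such transport nothing, even if each of them has
nonzero Hellmann--Feynman velocity.

The second result (Theorem \ref{t2.6}) covers the general situation, for paths that
are analytic or have simple eigenvalues. There are countably many regular eigenvalue
branches $\gamma_k:(a_k,b_k)\to\bbR$, and in operator norm
\begin{equation}\label{1.4}
K_\e(1)\approx\sum_k\big[f(\gamma_k(b_k))-f(\gamma_k(a_k))\big]\Pi_{k,\e},
\end{equation}
where $\Pi_{k,\e}$ projects onto the initial states carried by the $k$th branch.

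The third result (Theorem \ref{t2.7}) concerns relatively trace class paths. The
signed number $\SF(\lambda)$ of branches crossing $\lambda$ is then finite for a.e.\
$\lambda$. With $h_\delta(x)=\sign(x)(|x|-\delta)_+$ one has, in the sense made
precise there,
\begin{align}
\lim_{\e\downarrow0}\lim_{\delta\downarrow0}\tr h_\delta(K_\e(1))
&=\int_\bbR f'(\lambda)\,\xi(\lambda;A_+,A_-)\,d\lambda,\label{1.5}\\
\lim_{\delta\downarrow0}\lim_{\e\downarrow0}\tr h_\delta(K_\e(1))
&=\int_\bbR f'(\lambda)\,\SF(\lambda)\,d\lambda.\label{1.6}
\end{align}
So the spectral flow extends to the essential spectrum as an integer with a dynamical
meaning. It counts the states that are moved by a finite amount. The difference
$\xi-\SF$ is carried by ever more states, each moved by a vanishing amount. It can be
nonzero even where $\xi$ is integer-valued.

All three results rest on a regularity theorem (Theorem \ref{t2.5}). Limits of
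\eqref{1.2} produce Lipschitz curves which are only known to be eigenvalues at almost
every instant at which they move. We show that such a curve, unless constant,
contains an arc of eigenvalues with a $W^{1,2}$ eigenprojection. No property of the
surrounding spectrum is used.

We turn to the history. Robbin and Salamon \cite{RS95} proved the first equality in
\eqref{1.1} for operators with discrete spectrum, and Pushnitski \cite{Pu08} removed
that restriction for trace class paths. After \cite{GLMST,CGPST}, the trace formulas
were extended to larger classes of perturbations by Carey, Levitina, Potapov, and
Sukochev \cite{CLPS} and by F\"urst and Kevo \cite{FK}. In these works the
generalized spectral flow is defined through traces rather than by following
eigenvalues. Azamov \cite{Az11} isolated an integer-valued singular part of $\xi$.
That decomposition is different from ours: it assigns all of $\xi$ to the singular
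part when there is no absolutely continuous spectrum (cf.\ Example \ref{e7.3}). The
real-time analog of the first equality in \eqref{1.1}, for Fredholm paths, is treated
in \cite{DR21}.

Kato's adiabatic theorem \cite{Ka50} concerns an isolated eigenvalue. Avron and Elgart
\cite{AE99} and Bornemann \cite{Bo98} removed the gap; see also \cite{Te01,Sc18}. All
of these theorems assume a differentiable spectral projection and describe the states
in its range. Dense point spectrum under rank-one perturbations was studied in
\cite{AHS90}, perturbations of size $\e$ in \cite{ES02}, local perturbations of
infinite systems in \cite{NT82}, and an eigenvalue entering the continuum in
\cite{CJKN}. Persistence of embedded eigenvalues was studied under a limiting
absorption principle in \cite{AHM11}. Dense point spectrum is unstable already under
rank-one perturbations \cite{DMS94,Go94}. Khemani, Nandkishore, and Sondhi
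\cite{KNS15} predicted that a slow local perturbation of an Anderson insulator has a
nonlocal effect. De Roeck, Elgart, and Fraas \cite{DEF24} proved hybridization of
eigenfunctions in one dimension, as well as a local adiabatic theorem for perturbations
that become small with $\e$. We know of no earlier description of the limit
$\e\downarrow0$ for a fixed path with arbitrary spectrum.

Three ideas are borrowed. Taking weak limits of density matrices is Bornemann's method
\cite{Bo98}. The passage from a continuity equation to curves is Ambrosio's
superposition principle \cite{AGS}. Lemma \ref{l4.2} is in the spirit of L\"owner's
inequalities for divided differences \cite{Lo34}.

Section \ref{s2} contains the hypotheses and the statements, and Section \ref{s3}
some preliminaries. The regularity theorem is proved in Section \ref{s4}, the two
adiabatic theorems in Section \ref{s5}, and \eqref{1.5}, \eqref{1.6} in Section
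\ref{s6}. Section \ref{s7} treats Schr\"odinger operators and the Anderson model.

As to notation, $\cH$ is a separable complex Hilbert space, with scalar product
$(\cdot,\cdot)$ linear in the second entry. The compact operators and the Schatten
classes are $\cB_\infty$ and $\cB_p$, the spectral measure of $T$ is $E_T(\cdot)$, and
$\sigma_{\rm p}(T)$ is the set of its eigenvalues. The space $C_0(\Delta)$ consists of
the continuous functions on $\bbR$ that vanish outside $\Delta$ and at infinity.
Test functions $f$ are real-valued.

\section{Principal Results}\label{s2}

\begin{hypothesis}\label{h2.1}
$(i)$ $A_-$ is self-adjoint in $\cH$, and $\cD=\dom(A_-)$ carries the graph norm.\\
$(ii)$ The operators $B(s)$, $s\in[0,1]$, are symmetric on $\cD$, and $B(0)=0$.\\
$(iii)$ The map $s\mapsto B(s)\in\cB_\infty(\cD,\cH)$ is of class $C^3$ in norm.
\end{hypothesis}

The operators $A(s)=A_-+B(s)$ are then self-adjoint on $\cD$, and we put $A_+=A(1)$.
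Equation \eqref{1.2} has a unique unitary solution preserving $\cD$
\cite[Theorem X.70]{RS75}. We write $P(s,\lambda)=E_{A(s)}(\{\lambda\})$.

\begin{definition}\label{d2.2}
$(i)$ A \emph{trajectory} is an absolutely continuous real function $\gamma$ on a
compact subinterval of $[0,1]$ such that for a.e.\ $s$, either $\gamma'(s)=0$ or
$\gamma(s)\in\sigma_{\rm p}(A(s))$.\\
$(ii)$ A \emph{branch} consists of an open interval $J\subseteq(0,1)$, a function
$\gamma\in C^1(J)$ with nowhere vanishing derivative, and nonzero finite-rank
orthogonal projections $\Pi\in W^{1,2}_{\rm loc}(J;\cB_2(\cH))$, such that
$\Pi(s)\leq P(s,\gamma(s))$ for all $s\in J$, with equality for a.e.\ $s$.
\end{definition}

A priori, a trajectory might move only on a nowhere dense set of times.

\begin{theorem}\label{t2.3}
Assume Hypothesis \ref{h2.1} and let $\Delta\subseteq\bbR$ be open. Then the following
are equivalent:\\
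$(i)$ Every continuous $\gamma:J\to\Delta$ on an interval $J\subseteq[0,1]$ with
$\gamma(s)\in\sigma_{\rm p}(A(s))$ for all $s\in J$ is constant.\\
$(ii)$ No branch takes a value in $\Delta$.\\
$(iii)$ For every $f\in C_0(\Delta)$,
\begin{equation}\label{2.1}
\lim_{\e\downarrow0}\,\sup_{s\in[0,1]}\big\|f(A(s))U_\e(s)-U_\e(s)f(A_-)\big\|=0.
\end{equation}
\end{theorem}

The finer results require one of two further assumptions.

\begin{hypothesis}\label{h2.4}
In addition to Hypothesis \ref{h2.1}, at least one of the following holds:\\
$(a)$ The map $s\mapsto B(s)\in\cB_\infty(\cD,\cH)$ is real analytic on $[0,1]$.\\
$(b)$ For a.e.\ $s$, all eigenvalues of $A(s)$ are simple.
\end{hypothesis}

\begin{theorem}\label{t2.5}
Assume Hypothesis \ref{h2.1} and let $\gamma$ be a trajectory.\\
$(i)$ Every interval on which $\gamma$ is not constant contains an open interval on
which $\gamma$ is a branch.\\
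$(ii)$ Under Hypothesis \ref{h2.4}, a.e.\ $s$ with $\gamma'(s)\neq0$ has a
neighborhood on which $\gamma$ is a branch.
\end{theorem}

By Lemma \ref{l3.4} below, every branch extends to a unique maximal one, and there are
at most countably many maximal branches. We denote them by $(J_k,\gamma_k,\Pi_k)$,
choose points $\tau_k\in J_k$, and set
\begin{equation}\label{2.2}
m_k=\rank\Pi_k,\qquad \Pi_{k,\e}=U_\e(\tau_k)^*\Pi_k(\tau_k)U_\e(\tau_k).
\end{equation}

\begin{theorem}\label{t2.6}
Assume Hypothesis \ref{h2.4}. Let $f\in C_c^\infty(\bbR)$, define $K_\e$ by
\eqref{1.3}, and put $c_k(s)=\int_{J_k\cap[0,s]}(f\circ\gamma_k)'(t)\,dt$. Then
\begin{equation}\label{2.3}
\lim_{N\to\infty}\,\limsup_{\e\downarrow0}\,\sup_{s\in[0,1]}
\bigg\|K_\e(s)-\sum_{k\leq N}c_k(s)\,\Pi_{k,\e}\bigg\|=0.
\end{equation}
\end{theorem}

Finally, we consider the relative trace class condition of \cite{GLMST},
\begin{equation}\label{2.4}
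\int_0^1\big\|B'(s)(|A_-|+I)^{-1}\big\|_{\cB_1}\,ds<\infty,
\end{equation}
and define the \emph{spectral flow through $\lambda$} by
\begin{equation}\label{2.5}
\SF(\lambda)=\sum_{k:\,\lambda\in\gamma_k(J_k)}m_k\sign(\gamma_k').
\end{equation}
For analytic paths, Rellich's theorem shows that this is the usual spectral flow for
a.e.\ $\lambda$ outside the essential spectrum.

\begin{theorem}\label{t2.7}
Assume Hypothesis \ref{h2.4} and \eqref{2.4}. Then the series \eqref{2.5} converges
absolutely in $L^1_{\rm loc}(\bbR)$, so it is a finite sum for a.e.\ $\lambda$. Let
$f\in C_c^\infty(\bbR)$. Then:\\
$(i)$ The operators $R_\e=K_\e(1)-\sum_kc_k(1)\Pi_{k,\e}$ are bounded in $\cB_1$ and
tend to $0$ in $\cB_p$ for every $p>1$, while
\begin{equation}\label{2.6}
\tr R_\e=\int_\bbR f'(\lambda)\big[\xi(\lambda;A_+,A_-)-\SF(\lambda)\big]\,d\lambda,
\quad\e>0.
\end{equation}
$(ii)$ With $h_\delta(x)=\sign(x)(|x|-\delta)_+$,
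\begin{gather}
\lim_{\delta\downarrow0}\tr h_\delta(K_\e(1))
=\int_\bbR f'(\lambda)\xi(\lambda;A_+,A_-)\,d\lambda,\quad\e>0,\label{2.7}\\
\lim_{\delta\downarrow0}\,\limsup_{\e\downarrow0}\bigg|\tr h_\delta(K_\e(1))
-\int_\bbR f'(\lambda)\SF(\lambda)\,d\lambda\bigg|=0.\label{2.8}
\end{gather}
\end{theorem}

\begin{remark}\label{r2.8}
Compactness cannot be dropped from Theorem \ref{t2.3}, as $B(s)=sI$ shows for an
$A_-$ without eigenvalues. We do not know whether Theorems \ref{t2.6} and \ref{t2.7}
hold without Hypothesis \ref{h2.4}. We obtain no rate of convergence. We also do not
determine the relative position of the projections $\Pi_{k,\e}$, that is, the
probability that a state leaving one branch is picked up by another.
\end{remark}

\section{The Relatively Compact Setting}\label{s3}

Hypothesis \ref{h2.1} is in force from now on. The graph norms of the operators $A(s)$
are uniformly equivalent. Hence there is a constant $c_0$ such that
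\begin{equation}\label{3.1}
\|A'(s)\psi\|\leq c_0(1+|\lambda|)\|\psi\|,\quad\psi\in\ran P(s,\lambda).
\end{equation}
For $x\in\cH$, the function
$(x,P(s,\lambda)x)=\inf_{y>0}\big(x,y^2((A(s)-\lambda)^2+y^2)^{-1}x\big)$
is upper semicontinuous in $(s,\lambda)$. Thus $P(\cdot,\cdot)$ is measurable, and
\[
\Gamma=\{(s,\lambda)\,|\,\lambda\in\sigma_{\rm p}(A(s))\}
\]
is a Borel set. We shall often use the identity
\begin{equation}\label{3.2}
(\psi,[A(t)-A(s)]\psi')=(\mu-\lambda)(\psi,\psi'),\quad
\psi\in\ran P(s,\lambda),\ \psi'\in\ran P(t,\mu).
\end{equation}

\begin{lemma}\label{l3.1}
Let $f\in C_c^\infty(\bbR)$. Then $\dot f(s)=(d/ds)f(A(s))$ exists in norm, is
compact and norm continuous, and
\begin{gather}
P(s,\lambda)\dot f(s)P(s,\lambda)=f'(\lambda)P(s,\lambda)A'(s)P(s,\lambda),
\label{3.3}\\
K_\e(s)=\int_0^sU_\e(t)^*\dot f(t)U_\e(t)\,dt.\label{3.4}
\end{gather}
Under \eqref{2.4}, $\dot f\in L^1([0,1];\cB_1)$.
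\end{lemma}
\begin{proof}
Let $\tilde f$ be a compactly supported almost analytic extension of $f$.
Differentiating the Helffer--Sj\"ostrand formula \cite[Ch.\ 8]{DS99} gives
\[
\dot f(s)=-\frac1\pi\int_{\mathbb C}\bar\partial\tilde f(z)\,
(A(s)-z)^{-1}A'(s)(A(s)-z)^{-1}\,d^2z.
\]
On $\supp\tilde f$ the operator in the integrand is compact, with norm at most
$C|\Im z|^{-2}\|B'(s)(|A_-|+I)^{-1}\|$, and the same bound holds in $\cB_1$. This
proves everything except \eqref{3.4}. That formula follows by differentiating
$(U_\e u,f(A)U_\e u)$ for $u\in\cD$.
\end{proof}

\begin{lemma}\label{l3.2}
Let $\gamma$ be a trajectory and $P_s=P(s,\gamma(s))$. Then for a.e.\ $s$,
\begin{equation}\label{3.5}
P_sA'(s)P_s=\gamma'(s)P_s.
\end{equation}
In particular, $\gamma$ is Lipschitz, and $0<\rank P_s<\infty$ for a.e.\ $s$ with
$\gamma'(s)\neq0$.
\end{lemma}
\begin{proof}
By Lusin's theorem, almost all parameters are covered by compact sets $F$ on which
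$P_s$ is strongly continuous. Let $s$ be an accumulation point of $F$ at which
$\gamma'(s)$ exists. Apply \eqref{3.2} to $P_sx$ and $P_ty$, divide by $t-s$, and let
$t\to s$ in $F$. This gives \eqref{3.5}. The remaining assertions follow from
\eqref{3.1} and the compactness of $P_sA'(s)P_s$.
\end{proof}

\begin{lemma}\label{l3.3}
A continuous function $\gamma$ on a compact interval, with
$\gamma(s)\in\sigma_{\rm p}(A(s))$ for all $s$, is a trajectory.
\end{lemma}
\begin{proof}
Let $\{x_j\}$ be dense in the unit sphere of $\cH$. The Borel sets
$F_j=\{s\,|\,\|P_sx_j\|\geq0.9\}$ cover the interval. For $s,t\in F_j$ one has
$|(P_sx_j,P_tx_j)|\geq1/3$. By \eqref{3.2}, $\gamma$ is Lipschitz on $F_j$, with a
constant $C$ independent of $j$. Passing to disjoint subsets of the $F_j$ shows that
$\gamma([s,t])$ has measure at most $C(t-s)$. By continuity,
$|\gamma(t)-\gamma(s)|\leq C(t-s)$.
\end{proof}

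\begin{lemma}\label{l3.4}
Every branch satisfies $\Pi A'\Pi=\gamma'\Pi$ on $J$ and extends to a unique maximal
branch. There are at most countably many maximal branches. Two distinct ones satisfy
$\Pi_k\Pi_l=0$ on $J_k\cap J_l$, and $\gamma_k\neq\gamma_l$ a.e.\ there.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{3.2} and the continuity of $\Pi$. Given two
branches, consider the open set of $s\in J_1\cap J_2$ with $\Pi_1(s)\Pi_2(s)\neq0$. On
it $\gamma_1=\gamma_2$, so $\Pi_1=\Pi_2$ a.e., and hence everywhere. The set is
therefore also closed in $J_1\cap J_2$. Thus two branches are either identical or
orthogonal on their common interval. The union of all branches that agree with a given
one at a fixed time is its maximal extension. By separability, each rational time lies
in at most countably many $J_k$. Finally, for a.e.\ $s$ the orthogonal projections
$\Pi_k(s)$, $\Pi_l(s)$ are full eigenprojections, so $\gamma_k(s)\neq\gamma_l(s)$.
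\end{proof}

\section{Regularity of Trajectories}\label{s4}

In this section we prove Theorem \ref{t2.5}. Fix a trajectory $\gamma$ and write
$P_s=P(s,\gamma(s))$ and $m(s)=\rank P_s$. An interior point $s$ is called
\emph{typical} if it is a Lebesgue point of $\gamma'$, if \eqref{3.5} holds at $s$, and
if $P_s\neq0$ in case $\gamma'(s)\neq0$. Almost every point is typical.

A typical point $s_0$ with $\gamma'(s_0)\neq0$ is called \emph{stable} if there is
$\kappa\in(0,1)$ such that
\begin{equation}\label{4.1}
m(s)\geq m(s_0)\ \text{ for all typical $s$ with $|s-s_0|<\kappa$ and
$\gamma'(s)/\gamma'(s_0)>1-\kappa$.}
\end{equation}
We show that $\gamma$ is a branch near each stable point, and then that there are
enough stable points.

\subsection{Local Estimates}
Let $s_0$ be typical with $\gamma'(s_0)\neq0$. After a translation in $s$ and a real
affine change of $A$, we may assume
\[
s_0=0,\quad\gamma(0)=0,\quad\gamma'(0)=1.
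\]
Put $P=P_0$, $Q=I-P$, and $m=m(0)$, so that $PA'(0)P=P$. All parameters will lie in
$[-r,r]$, and $o(1)$ denotes a quantity that tends to $0$ uniformly as $r\downarrow0$.
Constants are independent of $r$ and of the number $\kappa\in(0,1/16]$ used below. Note
that $\|(A(s)-\gamma(s))P\|\leq Cr$.

\begin{lemma}\label{l4.1}
$(i)$ For each $\eta>0$ there is $C_\eta$ such that for small $r$,
\begin{equation}\label{4.2}
\|A'(t)\chi\|\leq\eta\|\chi\|+C_\eta\|(A(s)-\gamma(s))\chi\|,\quad
\chi\in\cD\cap\ran Q,\ |s|,|t|\leq r.
\end{equation}
$(ii)$ For $\psi\in\ran P_s$ and $\psi'\in\ran P_{s'}$,
\begin{equation}\label{4.3}
(\psi,A'(t)\psi')=(P\psi,P\psi')+o(1)\|\psi\|\,\|\psi'\|.
\end{equation}
$(iii)$ Given $\kappa$, for small $r$ every $\psi\in\ran P_s$ with
$(\psi,A'(s)\psi)\geq(1-\kappa)\|\psi\|^2$ satisfies
\begin{equation}\label{4.4}
\|Q\psi\|^2\leq2\kappa\|\psi\|^2.
\end{equation}
\end{lemma}
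\begin{proof}
By compactness, $\|A'(0)E_{A(0)}(\{0<|\lambda|<\rho\})\|\to0$ as $\rho\downarrow0$.
Hence $\|A'(0)\chi\|\leq(\eta/2)\|\chi\|+C_\eta\|A(0)\chi\|$. Replacing $A'(0)$ by
$A'(t)$, and $A(0)$ by $A(s)-\gamma(s)$, produces errors of size
\[
O(r)\|\chi\|_{\cD}=O(r)\big(\|\chi\|+\|(A(s)-\gamma(s))\chi\|\big).
\]
This proves $(i)$. If $\psi\in\ran P_s$, then
$(A(s)-\gamma(s))Q\psi=-(A(s)-\gamma(s))P\psi$, so $(i)$ gives
$\|A'(t)Q\psi\|=o(1)\|\psi\|$. This implies $(ii)$, and $(iii)$ follows from $(ii)$.
\end{proof}

The next inequality is the heart of the proof. Its error term is of second order in
$t-s$, although nothing is known about the dependence of the eigenvectors on the
parameter.

\begin{lemma}\label{l4.2}
Let $s<t$, and let $\psi_s\in\ran P_s$, $\psi_t\in\ran P_t$ satisfy $P\psi_s=P\psi_t$
and $\|P\psi_s\|=1$. Put
\begin{gather*}
h=t-s,\quad q=\frac{\gamma(t)-\gamma(s)}{h},\quad\varphi=\psi_t-\psi_s,\\
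n_\tau=\|\psi_\tau\|^2,\quad a_\tau=\frac{(\psi_\tau,A'(\tau)\psi_\tau)}{n_\tau},
\quad\tau=s,t,
\end{gather*}
and suppose $n_s,n_t\leq2$. There are constants $C_1,C_2$ such that for small $r$,
\begin{gather}
a_sn_s+a_tn_t-q\big(n_s+n_t-\|\varphi\|^2\big)\leq\tfrac18\|\varphi\|^2+C_1h^2,
\label{4.5}\\
|a_s-a_t|\leq C_2(\|\varphi\|+h).\label{4.6}
\end{gather}
\end{lemma}
\begin{proof}
Let $W=h^{-1}\int_s^tA'(\tau)\,d\tau$. By \eqref{3.2},
$(\psi_s,W\psi_t)=q(\psi_s,\psi_t)$. Since
$2\Re(\psi_s,\psi_t)=n_s+n_t-\|\varphi\|^2$,
\[
(\psi_s,W\psi_s)+(\psi_t,W\psi_t)-q\big(n_s+n_t-\|\varphi\|^2\big)=(\varphi,W\varphi).
\]
Now $\varphi\in\ran Q$ and $(A(s)-\gamma(s))\varphi=h(q-W)\psi_t=O(h)$. Thus
\eqref{4.2} gives $\|W\varphi\|\leq\frac1{16}\|\varphi\|+Ch$. Next, in $\cB(\cD,\cH)$,
\[
W=A'(s)+\tfrac h2A''(s)+O(h^2)=A'(t)-\tfrac h2A''(s)+O(h^2).
\]
Moreover,
\[
(\psi_t,A''(s)\psi_t)-(\psi_s,A''(s)\psi_s)
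=(\varphi,A''(s)\psi_t)+(A''(s)\psi_s,\varphi)=O(\|\varphi\|).
\]
So the left-hand side of \eqref{4.5} is at most
$\frac1{16}\|\varphi\|^2+Ch\|\varphi\|+Ch^2$, which proves \eqref{4.5}. The last
display with $A'$ in place of $A''$, together with $|n_s-n_t|\leq C\|\varphi\|$, gives
\eqref{4.6}.
\end{proof}

\subsection{Stable Points}

\begin{proposition}\label{p4.3}
The trajectory $\gamma$ is a branch on a neighborhood of each stable point.
\end{proposition}
\begin{proof}
Let the stable point be normalized as above. Choose $\kappa\leq1/16$ so small that
\eqref{4.1} holds and $16C_2\sqrt\kappa\leq1$. Put $M=3(C_1+1)$, and take
$r<\min(\kappa,1/M)$ small enough for Lemmas \ref{l4.1} and \ref{l4.2}. Define
\[
\theta(s)=1-\kappa+Ms^2.
\]
Let $G$ be the set of $s\in[-r,r]$ for which $\ran P_s$ contains an $m$-dimensional
subspace $\cL_s$ with
\begin{equation}\label{4.7}
(\psi,A'(s)\psi)\geq\theta(s)\|\psi\|^2,\quad\psi\in\cL_s.
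\end{equation}
By \eqref{4.4}, $P$ maps $\cL_s$ bijectively onto $\ran P$. For a unit vector
$x\in\ran P$, let $\psi_s\in\cL_s$ be its preimage. Then $n_s\leq2$ and
$\|Q\psi_s\|^2\leq4\kappa$. Hence for $s,t\in G$,
\begin{equation}\label{4.8}
\Re(\psi_s,\psi_t)>0,\qquad|n_s-n_t|\leq4\sqrt\kappa\,\|\varphi\|\leq\|\varphi\|.
\end{equation}

\emph{Step 1. The set $G$ is closed.} Let $G\ni s_j\to s$. Along a subsequence, the
linear maps $x\mapsto\psi_{s_j}$ converge weakly in $\cD$ to a linear map
$x\mapsto\psi\in\ran P_s$ with $P\psi=x$. By compactness,
$A'(s_j)\psi_{s_j}\to A'(s)\psi$ in norm. The norm is weakly lower semicontinuous, so
\eqref{4.7} passes to the limit.

\emph{Step 2. For $s<t$ in $G$ one has $q>\bar\theta$, where $\bar\theta$ is the mean
of $\theta$ over $[s,t]$.} Suppose $q\leq\bar\theta$. The bracket multiplying $q$ in
\eqref{4.5} is positive by \eqref{4.8}. Also
$\bar\theta=\frac12(\theta(s)+\theta(t))-\frac M6h^2$ and
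$|\theta(t)-\theta(s)|\leq2h$. So the left-hand side of \eqref{4.5} is at least
\begin{align*}
&\theta(s)n_s+\theta(t)n_t-\bar\theta\big(n_s+n_t-\|\varphi\|^2\big)\\
&\quad=\tfrac M6h^2(n_s+n_t)+\tfrac12(\theta(t)-\theta(s))(n_t-n_s)
+\bar\theta\|\varphi\|^2\\
&\quad\geq\tfrac M3h^2-h\|\varphi\|+\tfrac34\|\varphi\|^2
\geq\big(C_1+\tfrac12\big)h^2+\tfrac14\|\varphi\|^2.
\end{align*}
This contradicts \eqref{4.5}.

\emph{Step 3. The set $G$ is an interval with $0$ in its interior.} By \eqref{3.5} and
\eqref{4.1}, every typical $\tau\in[-r,r]$ with $\gamma'(\tau)>\theta(\tau)$ belongs to
$G$. By Step 2, there is such a $\tau$ between any two points of $G$. As $G$ is closed,
it is an interval. Since $0$ is a Lebesgue point of $\gamma'$ and
$\gamma'(0)>\theta(0)$, there are such $\tau$ on both sides of $0$.

\emph{Step 4. Regularity of the eigenvectors.} Let $s\in G$ be typical. By
\eqref{3.5}, $a_s=\gamma'(s)\geq\theta(s)$, and \eqref{4.7} holds on all of $\ran P_s$.
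So $P$ is injective there, and $\cL_s=\ran P_s$. In particular,
$\psi_s=P_s(PP_sP|_{\ran P})^{-1}x$ is measurable in $s$.

Let $s<t$ be typical points of $G$ and $\bar n=(n_s+n_t)/2\in[1,2]$. Since
$q\geq3/4$, \eqref{4.5} gives
\[
\tfrac58\|\varphi\|^2\leq\bar n\,(2q-a_s-a_t)+\tfrac12(n_s-n_t)(a_t-a_s)+C_1h^2.
\]
By \eqref{4.6}, \eqref{4.8}, and the choice of $\kappa$, the middle term is at most
$\frac14\|\varphi\|^2+h^2$. Dividing by $\bar n$, one obtains, for fixed $h$ and a.e.\
$s$,
\begin{equation}\label{4.9}
\tfrac3{16}\|\psi_{s+h}-\psi_s\|^2\leq
\frac2h\int_s^{s+h}\gamma'(\tau)\,d\tau-\gamma'(s)-\gamma'(s+h)+(C_1+1)h^2.
\end{equation}
Let $\omega\geq0$ be smooth and supported in the interior of $G$. Multiply \eqref{4.9}
by $\omega(s+h/2)$ and integrate. The terms containing $\gamma'$ contribute
\[
\int\gamma'(\tau)\bigg[\frac2h\int_{-h/2}^{h/2}\omega(\tau+v)\,dv
-\omega(\tau+h/2)-\omega(\tau-h/2)\bigg]d\tau=O(h^2).
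\]
The difference quotients of $\psi$ are therefore bounded in $L^2_{\rm loc}$, and
$\psi\in W^{1,2}_{\rm loc}$ on the interior of $G$.

The continuous representative of $\psi$ lies in $\ran P_s$ and satisfies $P\psi_s=x$
for every $s$. The function $a_s$ formed from it is continuous and equals $\gamma'$
a.e., so $\gamma\in C^1$ and $\gamma'>0$. Letting $x$ run through a basis of $\ran P$
gives $m$ linearly independent fields, which span $\ran P_s$ for a.e.\ $s$. The
projection onto their span is the required $\Pi$.
\end{proof}

\subsection{Analytic Paths}

\begin{proposition}\label{p4.4}
Under Hypothesis \ref{h2.4}\,$(a)$, a.e.\ point with $\gamma'\neq0$ is stable.
\end{proposition}
\begin{proof}
Almost every such point $s_0$ is typical and is a density point of the set
$\{s\,|\,m(s)=m(s_0)\}$. Normalize it as before. Let $\cE$ be the set of typical $t$
with $|t|<r$, $|\gamma(t)|<r/4$, and $\gamma'(t)>1-\kappa$. By \eqref{4.4},
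$m(t)\leq m$ on $\cE$. The subset $\cE_m$ on which $m(t)=m$ has positive measure. We
must show that $\cE=\cE_m$ for suitable $\kappa$ and $r$.

For $t\in\cE_m$ and $t'\in\cE$ there are eigenvectors at $t$ and $t'$ with the same
unit component in $\ran P$. Applying \eqref{3.2}--\eqref{4.4} of Lemma \ref{l4.1} to
them gives, for small $r$,
\begin{equation}\label{4.10}
|t-t'|\leq\tfrac43|\gamma(t)-\gamma(t')|.
\end{equation}

\emph{Step 1. Complex parameters.} For $t\in\cE$ and $z$ in the triangle
\[
\Omega_t=\{z\in\mathbb C\,|\,|\Re z-\gamma(t)|<\Im z<r\},
\]
put $w=z-\gamma(t)$, $S=w(z-A(t))^{-1}$, and $Y=PSP|_{\ran P}$. Then
$\|S\|\leq\sqrt2$ and $SP_t=P_t$, and $S\to P_t$ strongly as $z\to\gamma(t)$. Also
$(A(t)-\gamma(t))S=w(S-I)=O(r)$, and likewise for $S^*$. Hence \eqref{4.2} gives
\[
\|A'(0)QS\|+\|A'(0)QS^*\|=o(1).
\]
For complex $s=t+\zeta w$ with $|\zeta|\leq6$ it follows that
\[
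(A(s)-z)(A(t)-z)^{-1}=I+N-\zeta A'(0)PS,\quad\|N\|=o(1),
\]
where $N$ is holomorphic in $(\zeta,z)$. Thus $A(s)-z:\cD\to\cH$ fails to be invertible
exactly at the zeros of
\[
d(\zeta)={\det}_{\ran P}\big(P-\zeta PS(I+N)^{-1}A'(0)P\big)
={\det}_{\ran P}(P-\zeta Y)+o(1).
\]
The order of a zero is the multiplicity of $s$ as a characteristic value of the
operator function $A(\cdot)-z$ in the sense of \cite{GS71}. In particular, it does not
depend on $t$.

If $\psi\in\ran P_t$ and $x=P\psi$, then $Yx=x-PSQ\psi$. By \eqref{4.4},
$\|Yx-x\|\leq C\sqrt\kappa\,\|x\|$ for some $x\neq0$, and for all $x\in\ran P$ if
$t\in\cE_m$. We claim that, for $\kappa$ and then $r$ sufficiently small, the following
hold for all $t\in\cE$ and $z\in\Omega_t$:
\begin{enumerate}
\item[$(\alpha)$] $d$ has at most $m$ zeros in $|\zeta|\leq5$.
\item[$(\beta)$] $d$ has a zero in $|\zeta-1|<1/4$.
\item[$(\gamma)$] If $t\in\cE_m$, then $d$ has $m$ zeros in $|\zeta-1|<1/4$.
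\item[$(\delta)$] If $d$ has $m$ zeros in $|\zeta|\leq5$, then $|\det Y|\geq\kappa$.
\end{enumerate}
Indeed, along any sequence with $\kappa,r\to0$, a subsequence of the matrices $Y$
converges to some $Y_\infty$. Then $d$ converges uniformly to the polynomial
$\det(P-\zeta Y_\infty)$, which has degree at most $m$ and equals $1$ at $\zeta=0$. It
vanishes at $\zeta=1$, it equals $(1-\zeta)^m$ if all $t\in\cE_m$, and it has degree
less than $m$ if $\det Y\to0$. The claim follows from Hurwitz's theorem.

\emph{Step 2. The $m$ characteristic values coincide.} Let $t\in\cE_m$, $t'\in\cE$, and
$z\in\Omega_t\cap\Omega_{t'}$. By \eqref{4.10}, the $m$ values $s$ supplied by
$(\gamma)$ for $t$ satisfy
\[
|s-t'|\leq\big(\tfrac54\sqrt2+\tfrac83\big)\Im z\leq5|z-\gamma(t')|.
\]
By $(\alpha)$, they are all the characteristic values in that disk.

Choose a compact set $F\subseteq\cE_m$ of positive measure. By \eqref{4.10},
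$\gamma(F)$ has positive measure. The set
\[
\Omega=\bigcup_{t\in F}\Omega_t=\{z\,|\,\dist(\Re z,\gamma(F))<\Im z<r\}
\]
is a Jordan domain with rectifiable boundary. We have just seen that the values
$s_1(z),\dots,s_m(z)$ from $(\gamma)$ do not depend on the choice of $t\in F$. Let
$\bar s$ be their mean. The functions
\[
p_k(z)=\sum_j(s_j(z)-\bar s(z))^k,\quad1\leq k\leq m,
\]
are holomorphic in $\Omega$, and $|p_k(z)|\leq C(\Im z)^k$. So they vanish on the subset
$\gamma(F)$ of $\partial\Omega$, which has positive length. By the Riesz--Privalov
uniqueness theorem \cite[Ch.\ 10]{Du70}, they vanish identically. Hence
$s_1=\dots=s_m$ on $\Omega$.

\emph{Step 3. Continuation.} Let $t'\in\cE$, and form $d$ at $t'$. Let $O$ be the
interior of the set of $z\in\Omega_{t'}$ for which $d$ has a zero of order $m$ in
$|\zeta-1|<1/4$. By Step 2 and $(\beta)$, $O$ contains the nonempty set
$\Omega\cap\Omega_{t'}$.

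At a limit point of $O$ in $\Omega_{t'}$, the function $d$ has a zero of order $m$ in
$|\zeta-1|\leq1/4$, and by $(\alpha)$ no other zero in $|\zeta|\leq5$. For nearby $z$ it
therefore has exactly $m$ zeros in $|\zeta-1|<1/2$. The functions $p_k$ formed from
them are holomorphic and vanish on an open set, hence identically. By $(\alpha)$ and
$(\beta)$, the limit point belongs to $O$. Thus $O=\Omega_{t'}$.

Now $(\delta)$ gives $|\det Y|\geq\kappa$ throughout $\Omega_{t'}$. Letting
$z\to\gamma(t')$ shows that $PP_{t'}P$ has rank $m$. So $t'\in\cE_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.5}]
$(i)$ The interior of the given interval contains typical points with $\gamma'\neq0$.
One at which $m(s)$ is minimal is stable, and Proposition \ref{p4.3} applies.

$(ii)$ In case $(a)$, combine Propositions \ref{p4.3} and \ref{p4.4}. In case $(b)$,
a.e.\ point with $\gamma'\neq0$ has $m(s)=1$ and is therefore stable.
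\end{proof}

\section{The Adiabatic Limit}\label{s5}

We first recall the adiabatic theorem along a branch. It is due to Avron and Elgart
\cite{AE99} and Bornemann \cite{Bo98}. We include a short proof by Bornemann's method,
since only $W^{1,2}$ regularity is available.

\begin{lemma}\label{l5.1}
Let $(J,\gamma,\Pi)$ be a branch and $s,t\in J$. Then
\[
\lim_{\e\downarrow0}\big\|U_\e(s)^*\Pi(s)U_\e(s)-U_\e(t)^*\Pi(t)U_\e(t)\big\|=0.
\]
\end{lemma}
\begin{proof}
Given a unit vector $e(t)\in\ran\Pi(t)$, solve $e'=[\Pi',\Pi]e$. Then $e(\tau)$ is a
unit vector in $\ran\Pi(\tau)$, and $\Pi e'=0$. The function
\[
v_\e(\tau)=\exp\bigg(\frac i\e\int_t^\tau\gamma\bigg)U_\e(\tau)U_\e(t)^*e(t)
\]
solves $i\e v_\e'=(A-\gamma)v_\e$. Testing against smooth $\cD$-valued functions shows
that each weak $L^2$-limit point $v$ satisfies $(A-\gamma)v=0$ a.e. Hence $v=\Pi v$
a.e. Along the corresponding sequence,
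\[
(e(s),v_\e(s))-1=\int_t^s(e',v_\e)\,d\tau\longrightarrow\int_t^s(e',v)\,d\tau=0.
\]
Thus $\|v_\e(s)-e(s)\|\to0$. Apply this to an orthonormal basis of $\ran\Pi(t)$.
\end{proof}

We use the superposition principle in the following form \cite[Theorem 8.2.1]{AGS}.
Let $\nu_s$, $s\in[0,1]$, be a narrowly continuous family of probability measures on
$\bbR$, and let $v$ be a bounded Borel function with
$\partial_s\nu+\partial_\lambda(v\nu)=0$. Then there is a probability measure on
$C([0,1])$ with marginals $\nu_s$ which is concentrated on the absolutely continuous
solutions of $\gamma'(s)=v(s,\gamma(s))$.

\begin{proposition}\label{p5.2}
Let $\e_n\downarrow0$, let $u_n$ be unit vectors, and put $u_n(s)=U_{\e_n}(s)u_n$. Along
a subsequence the following hold.\\
$(i)$ There is a nonnegative $\rho\in L^\infty([0,1];\cB_1)$, commuting with $A(s)$ for
a.e.\ $s$, such that for all $T\in L^1([0,1];\cB_\infty)$,
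\begin{equation}\label{5.1}
\int_0^1(u_n(s),T(s)u_n(s))\,ds\longrightarrow\int_0^1\tr(\rho(s)T(s))\,ds.
\end{equation}
$(ii)$ There is a finite measure $\mathfrak m$ on $C([0,1])$, concentrated on
trajectories, such that for all $f\in C_0(\bbR)$, uniformly in $s$,
\begin{equation}\label{5.2}
(u_n(s),f(A(s))u_n(s))\longrightarrow\int f(\gamma(s))\,d\mathfrak m(\gamma).
\end{equation}
$(iii)$ Define $j=ds\,j_s$ by
$j_s=\sum_\lambda\tr\big(\rho(s)P(s,\lambda)A'(s)P(s,\lambda)\big)\delta_\lambda$. Then
for every Borel set $Z\subseteq[0,1]\times\bbR$,
\begin{equation}\label{5.3}
|j|(Z)=\int\int_0^1\chi_Z(s,\gamma(s))\,|\gamma'(s)|\,ds\,d\mathfrak m(\gamma).
\end{equation}
\end{proposition}
\begin{proof}
The space $L^1([0,1];\cB_\infty)$ is separable and has dual $L^\infty([0,1];\cB_1)$.
So \eqref{5.1} holds along a subsequence, with $\rho\geq0$. Let $T$ be compact,
$R(s)=(A(s)-i)^{-1}$, and $X=RTR$. Then
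\[
\e_n\frac d{ds}(u_n(s),X(s)u_n(s))=i\big(u_n(s),[TR(s)-R(s)T]u_n(s)\big)+O(\e_n).
\]
Integrate against a test function and let $n\to\infty$. This gives
$\tr\big(T[R(s),\rho(s)]\big)=0$ for a.e.\ $s$, and $(i)$ follows by separability.

Being compact and commuting with $A(s)$, the operator $\rho(s)$ has the form
\[
\rho(s)=\sum_lr_l\,(e_l,\cdot)e_l,\quad r_l>0,\quad A(s)e_l=\lambda_le_l,
\]
with orthonormal $e_l$. Thus $j_s=\sum_lr_l(e_l,A'(s)e_l)\delta_{\lambda_l}$.
Equivalently, $j_s(g)=\tr(\rho(s)A'(s)g(A(s)))$ for $g\in C_c(\bbR)$, which shows that
$j_s$ is measurable in $s$.

For $f\in C_c^\infty(\bbR)$, the left-hand sides of \eqref{5.2} are uniformly Lipschitz
in $s$ by \eqref{3.4}. Along a further subsequence they converge uniformly to
$\nu_s(f)$, for all $f\in C_0(\bbR)$, where the $\nu_s$ are measures of mass at most
one. By \eqref{3.3}, \eqref{3.4}, and \eqref{5.1},
\begin{equation}\label{5.4}
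\nu_s(f)-\nu_0(f)=\int_0^sj_t(f')\,dt,\quad f\in C_c^\infty(\bbR).
\end{equation}
If $f\geq0$ and $\Lambda$ is a finite-rank projection, then
$f(A)^{1/2}\Lambda f(A)^{1/2}\leq f(A)$. Using \eqref{5.1} and letting
$\Lambda\uparrow I$, one finds $\sum_lr_l\delta_{\lambda_l}\leq\nu_s$ for a.e.\ $s$. By
\eqref{3.1}, $j=v\,\nu_s\,ds$ with a Borel function $v$ satisfying
$|v(s,\lambda)|\leq c_0(1+|\lambda|)$. Since $j$ is concentrated on $\Gamma$, we may take
$v=0$ outside $\Gamma$.

Apply \eqref{5.4} to $f(\cdot/L)$, where $f=1$ near $0$, and let $L\to\infty$. This
shows that the mass of $\nu_s$ is constant, so $\nu_s$ is narrowly continuous. If the
mass is zero, take $\mathfrak m=0$. Otherwise normalize it and pass to the variable
$\operatorname{arsinh}\lambda$, in which the velocity is bounded. The superposition
principle yields a measure $\mathfrak m$ with marginals $\nu_s$, concentrated on
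solutions of $\gamma'=v(s,\gamma)$. These are trajectories because $v=0$ outside
$\Gamma$. This proves $(ii)$, and $(iii)$ follows from $|j|=|v|\,\nu_s\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.3}]
Clearly $(i)$ implies $(ii)$. The converse follows from Lemma \ref{l3.3} and Theorem
\ref{t2.5}\,$(i)$.

Assume $(ii)$. A nonconstant trajectory that meets $\Delta$ is nonconstant on some
interval on which it stays in $\Delta$. By Theorem \ref{t2.5}\,$(i)$ this is
impossible. So for $f\in C_0(\Delta)$, the function $f\circ\gamma$ is constant for every
trajectory $\gamma$. By \eqref{5.2}, $(u_n,K_{\e_n}(s_n)u_n)\to0$ for arbitrary unit
vectors $u_n$, times $s_n$, and $\e_n\downarrow0$. Since $K_\e(s)$ is self-adjoint,
$\sup_s\|K_\e(s)\|\to0$, which is \eqref{2.1}.

If $(ii)$ fails, choose a branch, times $s,t$, and $f\in C_0(\Delta)$ with
$f(\gamma(s))=1$ and $f(\gamma(t))=0$. Let $u_\e$ be a unit vector in
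$U_\e(t)^*\ran\Pi(t)$. By Lemma \ref{l5.1},
$(u_\e,[K_\e(s)-K_\e(t)]u_\e)\to1$. So \eqref{2.1} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.6}]
Define
\[
D(s)=\sum_{k:\,s\in J_k}(f\circ\gamma_k)'(s)\,\Pi_k(s),\qquad
L_\e(s)=\int_0^sU_\e(t)^*D(t)U_\e(t)\,dt.
\]
By Lemma \ref{l3.4} and \eqref{3.3}, the terms of $D(s)$ are the compressions
$\Pi_k(s)\dot f(s)\Pi_k(s)$ of one compact operator to mutually orthogonal subspaces.
Hence the series converges in norm for each $s$, and its tails are bounded by
$\|\dot f(s)\|$. It therefore converges in $L^1([0,1];\cB_\infty)$.

We claim that $\sup_s\|K_\e(s)-L_\e(s)\|\to0$. Both operators are self-adjoint and
uniformly Lipschitz in $s$. So it suffices to show that
$(u_n,[K_{\e_n}(s)-L_{\e_n}(s)]u_n)\to0$ for fixed $s$ in the situation of Proposition
\ref{p5.2}. By \eqref{5.1} and \eqref{5.4}, the limit equals
\begin{equation}\label{5.5}
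\int_0^s\big[j_t(f')-\tr(\rho(t)D(t))\big]\,dt.
\end{equation}
Let $Z$ be the complement of the union of the graphs of the $\gamma_k$. By Theorem
\ref{t2.5}\,$(ii)$, the inner integral in \eqref{5.3} vanishes for every trajectory.
Hence $|j|(Z)=0$. By Lemma \ref{l3.4}, this means that for a.e.\ $t$,
\[
j_t=\sum_{k:\,t\in J_k}\gamma_k'(t)\tr(\rho(t)\Pi_k(t))\,\delta_{\gamma_k(t)}.
\]
So \eqref{5.5} vanishes, and the claim is proved.

The terms with $k>N$ contribute to $L_\e(s)$ an amount that tends to $0$ as
$N\to\infty$, uniformly in $\e$ and $s$. For each fixed $k$, Lemma \ref{l5.1} and
dominated convergence give
\[
\int_{J_k}|(f\circ\gamma_k)'(t)|\,
\big\|U_\e(t)^*\Pi_k(t)U_\e(t)-\Pi_{k,\e}\big\|\,dt\longrightarrow0.
\]
This proves \eqref{2.3}.
\end{proof}

\section{The Spectral Shift Function and the Spectral Flow}\label{s6}

Under \eqref{2.4} the resolvents of $A_\pm$ differ by a trace class operator, and
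Krein's formula holds (cf.\ \cite[Sect.\ 7]{GLMST}):
\begin{equation}\label{6.1}
\tr\big(f(A_+)-f(A_-)\big)=\int_\bbR f'(\lambda)\xi(\lambda;A_+,A_-)\,d\lambda,\quad
f\in C_c^\infty(\bbR).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2.7}]
Write $K_\e=K_\e(1)$ and $c_k=c_k(1)$. The operator $D(s)$ is a block diagonal part of
$\dot f(s)$, and each $\gamma_k$ is strictly monotone. Hence
\begin{equation}\label{6.2}
\sum_km_k\int_{\gamma_k(J_k)}|f'(\lambda)|\,d\lambda=\int_0^1\|D(s)\|_{\cB_1}\,ds
\leq\int_0^1\|\dot f(s)\|_{\cB_1}\,ds<\infty.
\end{equation}
Choosing $f'=1$ on a given compact interval proves the assertion about \eqref{2.5}.

By \eqref{6.2}, the series $T_\e=\sum_kc_k\Pi_{k,\e}$ converges in $\cB_1$, uniformly in
$\e$, and
\[
\tr T_\e=\sum_km_kc_k=\int_\bbR f'(\lambda)\SF(\lambda)\,d\lambda.
\]
By \eqref{3.4}, $K_\e$ is bounded in $\cB_1$, and
$\tr K_\e=\int_0^1\tr\dot f(s)\,ds$ is given by \eqref{6.1}. This proves \eqref{2.6} and
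\eqref{2.7}. Theorem \ref{t2.6} gives $\|R_\e\|\to0$. Together with the bound in
$\cB_1$, this completes the proof of $(i)$.

The operators $K_\e$ and $T_\e$ have at most $C/\delta$ eigenvalues of modulus greater
than $\delta$. By Weyl's inequalities,
\[
|\tr h_\delta(K_\e)-\tr h_\delta(T_\e)|\leq C\delta^{-1}\|R_\e\|\longrightarrow0,
\quad\e\downarrow0.
\]
On the other hand, in terms of the singular values $s_l(T_\e)$, for every $N$,
\[
|\tr T_\e-\tr h_\delta(T_\e)|\leq\sum_l\min(s_l(T_\e),\delta)
\leq\delta\sum_{k\leq N}m_k+\sum_{k>N}m_k|c_k|.
\]
Letting $\delta\downarrow0$ and then $N\to\infty$ proves \eqref{2.8}.
\end{proof}

\section{Some Examples}\label{s7}

Conservation of energy has a strong consequence for bound states.

\begin{corollary}\label{c7.1}
Suppose the conditions of Theorem \ref{t2.3} hold on $\Delta$, and let
$A_-\psi=\lambda\psi$ with $\lambda\in\Delta$. If
$\lambda\notin\sigma_{\rm p}(A(s))$, then $U_\e(s)\psi\to0$ weakly as $\e\downarrow0$.
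\end{corollary}
\begin{proof}
By \eqref{2.1}, each weak limit point $u$ satisfies $f(A(s))u=f(\lambda)u$ for all
$f\in C_0(\Delta)$. Hence $u\in\ker(A(s)-\lambda)$.
\end{proof}

To exclude branches we use an elementary fact. Let $H$ be self-adjoint, and suppose that
$\phi\in\ran(H-\lambda)$ for every $\lambda$ in an open interval. Then the spectral
measure $\mu_\phi$ vanishes on that interval. Indeed,
$\mu_\phi([\lambda-r,\lambda+r])=O(r^2)$, so its distribution function has derivative
zero at every point of the interval.

\begin{example}\label{e7.2}
Let $A_-=-d^2/dx^2+V$ in $L^2(\bbR)$, where $V\in L^1_{\rm loc}(\bbR)$ is real and the
limit point case holds at $\pm\infty$. Let $B(s)$ be multiplication by real functions
supported in $[-L,L]$, of class $C^3$ in $s$ with values in $L^\infty$, with $B(0)=0$.
Then no branch meets $\sigma_{\rm ess}(A_-)$. Thus \eqref{2.1} holds on the interior of
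$\sigma_{\rm ess}(A_-)$, whatever its spectral type.

If $B(s)=sW$ with $W\geq0$, $W\neq0$, and if $\psi$ is an eigenfunction of $A_-$ whose
eigenvalue lies in that interior, then for all but finitely many $s\in[0,1]$,
\begin{equation}\label{7.1}
\lim_{\e\downarrow0}\int_{-R}^R|(U_\e(s)\psi)(x)|^2\,dx=0,\quad R>0.
\end{equation}
\end{example}
\begin{proof}
The graph norm of $A_-$ controls the local $W^{2,1}$-norm, so Hypothesis \ref{h2.1}
holds. Let $e(s)$ be a continuous unit eigenfunction along a branch, near $s_0$. It is
also continuous in $\cD$, so its Cauchy data at $L$ are continuous and nonzero. Choose a
self-adjoint boundary condition $\ell(u)=0$ at $L$ with $\ell(e(s))\neq0$ near $s_0$, and
let $H$ be the corresponding operator on $(L,\infty)$.

Let $u_i$ be the $L^2$-solution at energy $i$ with $\ell(u_i)=1$. It is a cyclic vector
for $H$. For $\lambda=\gamma(s)$ and $u_\lambda=e(s)/\ell(e(s))$, one has
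$u_\lambda-u_i\in\dom(H)$ and
\[
(H-\lambda)(u_\lambda-u_i)=(\lambda-i)u_i.
\]
By the fact above, $H$ has no spectrum near $\gamma(s_0)$. The same argument applies on
$(-\infty,-L)$. Hence $\gamma(s_0)\notin\sigma_{\rm ess}(A_-)$.

For the last assertion, let $\lambda$ be the eigenvalue of $\psi$. The Wronskian of the
two solutions of $-u''+(V+sW)u=\lambda u$ that agree with $\psi$ near $\pm\infty$ is
entire in $s$. It has no nonreal zeros, since $W\geq0$ and $W\neq0$. So
$\lambda\in\sigma_{\rm p}(A(s))$ for only finitely many $s\in[0,1]$. For the other $s$,
$U_\e(s)\psi\to0$ weakly by Corollary \ref{c7.1}. By \eqref{2.1},
$U_\e(s)\psi=f(A(s))U_\e(s)\psi+o(1)$ for a suitable $f\in C_c^\infty(\bbR)$. Since
$\chi_{[-R,R]}f(A(s))$ is compact, \eqref{7.1} follows.
\end{proof}

\begin{example}\label{e7.3}
Let $A_-$ be arbitrary, let $B(s)=s(\phi,\cdot)\phi$, and let $\Delta$ be a nonempty
open subset of the support of the spectral measure $\mu_\phi$ of $A_-$. Then no branch
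meets $\Delta$. Thus \eqref{2.1} holds and $\SF=0$ on $\Delta$, whereas
$\int_\Delta\xi(\lambda;A_+,A_-)\,d\lambda>0$.
\end{example}
\begin{proof}
Along a branch, a unit vector $e\in\ran\Pi(s)$ satisfies
\[
|(\phi,e)|^2=\gamma'(s)\neq0,\qquad(A_--\gamma(s))e=-s(\phi,e)\phi.
\]
Hence $\mu_\phi$ vanishes on the open interval $\gamma(J)$, which is therefore disjoint
from $\Delta$. By the Birman--Solomyak formula \cite{BS75},
$\int_\Delta\xi\,d\lambda=\int_0^1(\phi,E_{A(s)}(\Delta)\phi)\,ds$. The integrand is
positive for small $s$.
\end{proof}

\begin{remark}
Example \ref{e7.3} covers the Anderson model on $\bbZ^d$, in any dimension, with bounded
i.i.d.\ potentials having a density, and $\phi=\delta_0$. By \cite{JL00}, the spectral
measures of the vectors $\delta_n$ are almost surely equivalent. So $\Delta$ may be the
whole interior of the spectrum. Where the spectrum is localized, $\xi$ takes only the
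values $0$ and $1$, as it would in a spectral gap. Nevertheless, none of it is due to a
state that is transported. If $\psi$ belongs to a simple eigenvalue $\lambda\in\Delta$
and $\psi(0)\neq0$, then $\lambda\notin\sigma_{\rm p}(A(s))$ for $s>0$ by \eqref{3.2}.
By Corollary \ref{c7.1}, this state keeps its energy and leaves every finite region as
$\e\downarrow0$.
\end{remark}

\end{document}
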